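# A short proof of the Jäger–Keller theorem on random continuous invariant graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jäger and Keller proved that an invariant random compact set with negative fibre Lyapunov exponents, over a random minimal homeomorphism, is a continuous finite-valued graph. We give a short proof that assumes no semiuniform ergodic theorem and uses no adjusted random variables, ergodic components or covering numbers. Their uniformity hypothesis on all iterates is weakened to an integrability condition on the first iterate.

## 1. The theorem

Let $\theta$ be an ergodic, bimeasurable, measure-preserving bijection of a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $\Xi$ be a compact metric space and $M=\Xi\times\mathbb R^d$. Consider
$$T(\omega,\xi,y)=(\theta\omega,\ g_\omega\xi,\ h_{\omega,\xi}(y)),$$
where $g$ and $h$ are measurable in $\omega$, each $g_\omega$ is a homeomorphism, and $h_{\omega,\xi}(y)$ and its $y$-derivative $Dh_{\omega,\xi}(y)$ are continuous in $(\xi,y)$. Write $g^t_\omega$ and $h^t_{\omega,\xi}$ for the components of $T^t$.

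A *random closed (compact) set* is a family of closed (compact) sets $B(\omega)$ such that $\{\omega:B(\omega)\cap U\ne\emptyset\}$ is measurable for every open $U$. The map $\tau(\omega,\xi)=(\theta\omega,g_\omega\xi)$ is *minimal* if every random closed set in $\Xi$ with $g_\omega B(\omega)\subseteq B(\theta\omega)$ a.s. is either a.s. empty or a.s. equal to $\Xi$.

Let $K$ be a nonempty random compact set in $M$ that is *invariant*: almost surely, $T$ maps $K(\omega)$ onto $K(\theta\omega)$. Its fibres $K(\omega,\xi)=\{y:(\xi,y)\in K(\omega)\}$ then satisfy
$$h_{\omega,\xi}\big(K(\omega,\xi)\big)=K(\theta\omega,g_\omega\xi).\tag{1}$$

Let $\mathcal P$ be the set of probability measures on $\Omega\times M$ that have marginal $\mathbb P$ and are carried by $K$. Put
$$\Phi_t(\omega,\xi,y)=\log\|Dh^t_{\omega,\xi}(y)\|\in[-\infty,\infty),$$
and for $T$-invariant $\mu\in\mathcal P$ put $\lambda(\mu)=\lim_{t\to\infty}\frac1t\int\Phi_t\,d\mu$.

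**Theorem.** *Suppose that $\tau$ is minimal, that $\lambda(\mu)<0$ for every $T$-invariant $\mu\in\mathcal P$, and that for some $r>0$*
$$\mathbb E\log^+L<\infty,\quad\text{where}\quad L(\omega)=\sup\{\|Dh_{\omega,\xi}(z)\|:(\xi,y)\in K(\omega),\ |z-y|<r\}.\tag{I}$$
*Then there are an integer $n\ge1$ and a random variable $\rho>0$ such that, for almost every $\omega$:*

1. *$\#K(\omega,\xi)=n$ for all $\xi\in\Xi$;*
2. *$\xi\mapsto K(\omega,\xi)$ is continuous in the Hausdorff metric;*
3. *for all $\xi$, distinct points of $K(\omega,\xi)$ are at distance at least $\rho(\omega)$.*

### This contains the theorem of Jäger and Keller

The conclusions are those of [JK, Theorems 1.4 and 3.1]; we refer to the arXiv version throughout. In place of (I), Theorem 1.4 assumes that each family $(\Phi_t(\omega,\cdot))_\omega$ is (uniformly) equicontinuous. Theorem 3.1 assumes more generally that for all $t$ and $\varepsilon>0$ there is $r>0$ with
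$$\sup_{B_r(K(\omega))}\Phi_t\ \le\ \sup_{K(\omega)}\Phi_t+\varepsilon,\tag{U}$$
where $B_r$ denotes the $r$-neighbourhood. Both theorems tacitly assume
$$\mathbb E\max_{K(\omega)}\Phi_1^+<\infty.\tag{I$_0$}$$
This is required by [JK, Theorem 2.8], with which their proof begins. Example A below shows that both theorems are false without it.

Taking $t=\varepsilon=1$ in (U) gives $\log L\le\max_{K(\omega)}\Phi_1+1$. So their hypotheses imply (I).

Condition (U) is used in [JK] for each $\omega$ separately, but is printed with both suprema also running over $\omega$. In that form it makes $L$ bounded, so that (I) again holds, unless its right side is $+\infty$. An infinite right side must be excluded, as Example B shows.

### Previous work

The deterministic theorem is due to Sturman and Stark [SS] for torus translations, and to Anagnostopoulou and Jäger [AJ] for minimal homeomorphisms. The only proof of the random theorem that I know is that of [JK], which Uda [U] also follows. It has four stages:

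- the variational principle behind the semiuniform ergodic theorem (Schreiber [S], Sturman–Stark [SS], and Cao [Ca] in the random case);
- a refinement bounding $\Phi_k$ by a negative constant plus the coboundary of an adjusted random variable, on an ergodic component of $\theta^k$;
- a comparison of covering numbers of the fibres at a sequence of random scales, including their measurability and semicontinuity;
- a return from $\theta^k$ to $\theta$, and a reformulation of minimality for backward invariant sets.

### What is new

The last three stages are replaced by two short arguments.

First, the Lipschitz constants of the iterates, measured only on pairs of orbits that stay close, are submultiplicative. Kingman's theorem therefore gives local contraction directly over $\theta$ (Lemma 2).

Second, we fix a number of points and ask how widely they can be separated within a fibre. For the right number of points, minimality forces this separation to tend to zero along almost every orbit. Being stationary, it is zero. This yields finiteness, constant cardinality and uniform separation at once (Section 5).

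The first stage is retained only as Lemma 1, which is proved in full by a shortened form of the known averaging argument. The trapping induction in Lemma 2 is standard in stable manifold theory. The principle that local contraction and recurrence force finiteness appears, for invariant measures, in Le Jan [LJ] and Ruelle–Wilkinson [RW].

## 2. Standard tools

We use three textbook facts.

**Kingman's theorem** [W, Theorem 10.1]. If $f_t:\Omega\to[-\infty,\infty)$ are measurable, $f_1^+\in L^1$, and $f_{s+t}\le f_s+f_t\circ\theta^s$, then $f_t/t\to\inf_k\mathbb Ef_k/k$ almost surely.

**Prohorov's theorem for random measures** [Cr, Chapters 3–4]. The set $\mathcal P$ is compact in the topology generated by the maps $\nu\mapsto\int f\,d\nu$, where $f$ is bounded, measurable in $\omega$ and continuous on $M$. The integrals of these *test functions* determine $\nu$.

**Measurable projection and selection** [CV, Theorems III.22, III.23, III.30]. Let $\mathbb P$ be complete and $X$ Polish. The projection to $\Omega$ of a measurable set $E\subseteq\Omega\times X$ is measurable, and on it there is a measurable map $x$ with $(\omega,x(\omega))\in E$. The random closed sets in $X$ are exactly the measurable subsets of $\Omega\times X$ with closed sections.

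We may assume that $\mathbb P$ is complete. Indeed, a map into a Polish space that is measurable for the completion agrees a.s. with an $\mathcal F$-measurable map. This applies to $\rho$, and also to random closed subsets of $\Xi$, so completion preserves minimality. All suprema and sets defined below are then measurable by the projection theorem.

After discarding an invariant null set, we may also assume that (1) holds, $K(\omega)\neq\emptyset$ and $L(\omega)<\infty$ for every $\omega$. Put
$$C=\mathbb E\log^+L,\qquad G_t=\sum_{i=0}^{t-1}\log^+L\circ\theta^i.$$
The chain rule gives $\Phi_{s+t}\le\Phi_s+\Phi_t\circ T^s$, and hence $\Phi_t\le G_t$ on $K$.

## 3. Some iterate contracts on average

**Lemma 1.** *There is $k\ge1$ with $\mathbb E\max_{K(\omega)}\Phi_k<0$.*

*Proof.* The function $F_t(\nu)=\int\Phi_t\,d\nu$ is upper semicontinuous on $\mathcal P$. Indeed, $F_t(\nu)-tC$ is the infimum over $j$ of the integrals of the test functions obtained by truncating $\Phi_t-G_t$ to $[-j,0]$.

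Suppose the lemma fails. For each $q\ge1$, select measurably a point of $K(\omega)$ at which $\Phi_{q!+q}$ is within $1$ of its maximum. Lifting $\mathbb P$ to the graph of this selection gives $\nu_q\in\mathcal P$ with $F_{q!+q}(\nu_q)\ge-1$. Let
$$\mu_q=\frac1{q!}\sum_{i=0}^{q!-1}T^i_*\nu_q\in\mathcal P,$$
and let $\mu$ be a cluster point of this sequence. If $f$ is a test function, so is $f\circ T$, and $|\int(f\circ T-f)\,d\mu_q|\le2\|f\|_\infty/q!$. Hence $\mu$ is invariant.

Let $0\le j<k\le q$. Split the time interval $[0,q!+q)$ into $q!/k$ consecutive blocks of length $k$, the first starting at $j$, and $q$ remaining single steps. Subadditivity gives
$$-1\ \le\ qC+\sum_{\substack{0\le i<q!\\ i\equiv j\ (\mathrm{mod}\ k)}}F_k(T^i_*\nu_q).$$
Summing over $j$ yields $F_k(\mu_q)\ge-k(1+qC)/q!$, and this bound tends to $0$ as $q\to\infty$. By upper semicontinuity, $F_k(\mu)\ge0$ for every $k$. Thus $\lambda(\mu)\ge0$, a contradiction. ∎

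## 4. Nearby points converge

**Lemma 2.** *There are random variables $\rho>0$ and $\varepsilon_t$, with $\varepsilon_t\to0$ a.s., such that for almost every $\omega$, all $\xi$, all $y,y'\in K(\omega,\xi)$ and all $t\ge1$,*
$$|y-y'|<\rho(\omega)\quad\Longrightarrow\quad|h^t_{\omega,\xi}(y)-h^t_{\omega,\xi}(y')|\le\varepsilon_t(\omega).$$

*Proof.* Write $y_t=h^t_{\omega,\xi}(y)$. For $0<\delta\le r$ and $t\geq1$, let $\Lambda_t^\delta(\omega)\ge0$ be the least constant such that, for all $\xi$ and all $y,y'\in K(\omega,\xi)$,
$$\max_{0\le i<t}|y_i-y_i'|<\delta\quad\Longrightarrow\quad|y_t-y_t'|\le\Lambda^\delta_t(\omega)\,|y-y'|.\tag{2}$$
The mean value inequality gives $\Lambda_1^\delta\le L$, and the definition gives
$$\Lambda^\delta_{s+t}(\omega)\le\Lambda^\delta_s(\omega)\,\Lambda^\delta_t(\theta^s\omega).$$
In particular $\log\Lambda_t^\delta\le G_t$.

Take $k$ from Lemma 1. Again by the mean value inequality,
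$$\Lambda_k^\delta(\omega)\le\sup\{\|Dh^k_{\omega,\xi}(z)\|:(\xi,y)\in K(\omega),\ |z-y|<\delta\}.$$
Since $Dh^k$ is continuous and $K(\omega)$ is compact, $\log\Lambda_k^\delta(\omega)$ decreases, as $\delta\downarrow0$, to a limit that is at most $\max_{K(\omega)}\Phi_k$. By monotone convergence we can fix $\delta$ with $\mathbb E\log\Lambda^\delta_k<0$. Kingman's theorem now shows that $\Lambda_t^\delta\to0$ almost surely.

Put
$$\rho=\frac{\delta}{1+\sup_t\Lambda^\delta_t},\qquad\varepsilon_t=\rho\,\Lambda_t^\delta.$$
Then $0<\rho\le\delta$ and $\varepsilon_t<\delta$ almost surely. If $|y-y'|<\rho(\omega)$, induction on $t$ using (2) gives $|y_t-y'_t|\le\varepsilon_t(\omega)<\delta$ for every $t\ge1$. ∎

## 5. Proof of the theorem

**Choice of $n$.** For $m\ge1$ let
$$A_m(\omega)=\{\xi:K(\omega,\xi)\text{ contains $m$ points at mutual distances}\ge\rho(\omega)\}.$$
Since $K(\omega)$ is compact, $A_m(\omega)$ is closed, and it is empty for large $m$, depending on $\omega$. The random closed set $A_1$ is nonempty and invariant, so $A_1=\Xi$ a.s. by minimality. Hence there is a largest integer $n\ge1$ such that $A_n=\Xi$ almost surely.

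To prove assertions 1 and 3, it suffices to show that almost surely no fibre has $n+1$ distinct points. That is, we must show that
$$S(\omega)=\sup\Big\{\min_{a<b}|z_a-z_b|:\ \xi\in\Xi,\ z_0,\dots,z_n\in K(\omega,\xi)\Big\}$$
vanishes almost surely.

**$S$ vanishes.** The random closed set
$$B(\omega)=\bigcap_{j\ge0}(g^j_\omega)^{-1}A_{n+1}(\theta^j\omega)$$
satisfies $g_\omega B(\omega)\subseteq B(\theta\omega)$. It lies in $A_{n+1}$, so it is not a.s. equal to $\Xi$. By minimality it is a.s. empty. By compactness, for almost every $\omega$ there is therefore $N=N(\omega)$ such that
$$\text{for every }\xi\text{ there is }j\le N\text{ with }g^j_\omega\xi\notin A_{n+1}(\theta^j\omega).\tag{3}$$

Let $t>N$ and take $n+1$ points in a fibre over $\theta^t\omega$. Write this fibre as $K(\theta^t\omega,g^t_\omega\xi)$ and choose $j$ as in (3). By (1), the points have preimages in $K(\theta^j\omega,g^j_\omega\xi)$. By (3), two of these preimages are at distance less than $\rho(\theta^j\omega)$. Applying Lemma 2 to that pair gives
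$$S(\theta^t\omega)\le\max_{0\le j\le N}\varepsilon_{t-j}(\theta^j\omega)\longrightarrow0\qquad(t\to\infty).$$
Thus $\mathbb P(S>\eta)=\mathbb P(S\circ\theta^t>\eta)\to0$ for every $\eta>0$, and $S=0$ almost surely.

**Continuity.** Fix $\omega$ for which assertions 1 and 3 hold, and let $\xi_i\to\xi$. Enumerate the $n$ points of each $K(\omega,\xi_i)$. By compactness of $K(\omega)$, every subsequence has a further subsequence along which all $n$ points converge to points of $K(\omega,\xi)$. The limits are distinct by assertion 3, so they exhaust $K(\omega,\xi)$ by assertion 1. Hence $K(\omega,\xi_i)\to K(\omega,\xi)$. ∎

**Remark.** Without minimality, choose $n\ge1$ so that $A_{n+1}(\omega)=\emptyset$ with positive probability. On that event (3) holds with $N=0$, so $S(\theta^t\omega)\to0$. Almost every orbit visits a given set of positive measure infinitely often, so again $S=0$ a.s. The fibres thus have at most $n$ points. In particular, nonempty connected fibres are single points, as in [JK, Theorem 3.3].

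## Appendix. The tacit hypotheses are necessary

These examples play no part in the proof. They justify the reading of [JK] given in Section 1.

### Example A: equicontinuity does not suffice without (I₀)

*The base.* Let $\Xi=\prod_{k\ge1}\mathbb Z/4^k\mathbb Z$, with Haar measure $m$. Let $\theta$ be the shift on sequences $(b_t,\alpha_t)_{t\in\mathbb Z}$ of independent variables, where the $b_t\in\{0,1\}$ are fair coins and the $\alpha_t$ have law $m$. Set $g_\omega\xi=\xi+\alpha_0$.

Under $\mathbb P\times m$, the points $g^t_\omega\xi$, $t\in\mathbb Z$, are independent with law $m$, and independent of the coins. So $\tau$ is a Bernoulli shift, and hence ergodic. Now use Furstenberg's argument [F]: the $\Xi$-translates of any invariant measure with marginal $\mathbb P$ are invariant and average to $\mathbb P\times m$, so by ergodicity that measure is $\mathbb P\times m$. Every nonempty forward invariant random closed set carries such a measure, by averaging as in Lemma 1. Thus $\tau$ is minimal.

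*The fibre maps.* Let $\dots<t_{-1}<0\le t_0<t_1<\dots$ be the times with $b_t=1$. Put $k_j=t_{j+1}-t_j$ and
$$\psi_j(\omega,\xi)=-2+4^{k_j}\,\mathbf 1\{\text{the $k_j$-th coordinate of }g_\omega^{t_j}\xi\text{ is }0\}.$$
On $\mathbb R^2$, let $h_{\omega,\xi}(u,z)=(\psi_0,e^uz)$ if $b_0=1$, and let $h_{\omega,\xi}$ be the identity otherwise. Suppose $[0,t)$ contains $p$ of the times $t_j$. Then $\Phi_t=0$ if $p=0$, and otherwise
$$\Phi_t=u+\tfrac12\log(1+z^2)+\sum_{j=0}^{p-2}\psi_j.$$
The gaps $k_0,\dots,k_{p-2}$ are less than $t$, so $\Phi_t$ depends on $\xi$ only through its first $t$ coordinates. It is also $2$-Lipschitz in $(u,z)$. Hence $(\Phi_t(\omega,\cdot))_\omega$ is uniformly equicontinuous.

*The invariant set.* The map $T$ is a bijection of the set $\{u=\psi_{-1}\}$. Let $K$ consist of the points of this set whose entire two-sided orbit has $|z|\le1$. Explicitly, the conditions are
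$$|z|\le1,\qquad |z|\le e^{-(\psi_{-1}+\dots+\psi_j)}\ \ (j\ge-1),\qquad |z|\le e^{\psi_{-2}+\dots+\psi_{-j}}\ \ (j\ge2).$$
This is a nonempty invariant random compact set. Every invariant $\mu\in\mathcal P$ projects to $\mathbb P\times m$. Conditionally on the coins, each $\psi_j$ then has mean $-1$ and absolute mean at most $3$. Therefore $\int\Phi_t\,d\mu=-t/2+O(1)$, and $\lambda(\mu)=-1/2$.

*An infinite fibre.* For each $k$, take the largest $j\le-2$ with $k_j=k$, and choose the $k$-th coordinate of $\xi$ so that the indicator in $\psi_j$ equals $1$. This defines a point $\xi(\omega)$ depending only on negative times. At this point,
$$\psi_{-2}+\dots+\psi_{-j}\ \ge\ \max_{2\le i\le j}4^{k_{-i}}-2j.$$
The gaps $k_{-i}$, $i\ge2$, are independent, and $\mathbb P(4^{k_{-i}}\ge2j)\ge(2j)^{-1/2}$. By Borel–Cantelli, the right side is a.s. nonnegative for all large $j$. At the same point, $\psi_1,\psi_2,\dots$ are i.i.d. with mean $-1$, so their partial sums are a.s. bounded above. Hence $K(\omega,\xi(\omega))$ is almost surely a nondegenerate segment.

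### Example B: (I₀) does not suffice when (U) is vacuous

Let $\Xi$ be a point and $d=1$. Let $\theta\omega=\omega+1$ on the $2$-adic integers with Haar measure, with the null orbit $\mathbb Z$ removed. Put
$$a_j(\omega)=3^{-j}\,2^{-(\omega\bmod2^j)},\qquad K(\omega)=\{0,1\}\cup\{a_j(\omega):j\ge1\}.$$
The points $a_j(\omega)$ are distinct and tend to $0$, and $a_j(\theta\omega)=a_j(\omega)/2$ for all but finitely many $j$.

Fix an integrable, essentially unbounded $w\ge-2$ with $\mathbb Ew<0$. Adding finitely many smooth bumps to $y\mapsto y/2$, measurably in $\omega$, gives a map $h_\omega$ that sends $0$ to $0$ and each $a_j(\omega)$ to $a_j(\theta\omega)$ with derivative $1/2$, and that fixes $1$ with derivative $e^{w(\omega)}$.

Then $K$ is invariant and every $\max_{K(\omega)}|\Phi_t|$ is integrable. Each $\lambda(\mu)$ is a convex combination of $-\log2$ and $\mathbb Ew$, and so is negative. With suprema over all $\omega$, the right side of (U) is $+\infty$ for every $t$. Yet $K(\omega)$ is infinite.

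## References

[AJ] V. Anagnostopoulou and T. Jäger, *Nonautonomous saddle-node bifurcations: random and deterministic forcing*, J. Differential Equations 253 (2012), 379–399; arXiv:1105.5094.

[Ca] Y. Cao, *On growth rates of sub-additive functions for semi-flows: determined and random cases*, J. Differential Equations 231 (2006), 1–17.

[CV] C. Castaing and M. Valadier, *Convex Analysis and Measurable Multifunctions*, Lecture Notes in Math. 580, Springer, 1977.

[Cr] H. Crauel, *Random Probability Measures on Polish Spaces*, Taylor & Francis, 2002.

[F] H. Furstenberg, *Strict ergodicity and transformation of the torus*, Amer. J. Math. 83 (1961), 573–601.

[JK] T. Jäger and G. Keller, *Random minimality and continuity of invariant graphs in random dynamical systems*, Trans. Amer. Math. Soc. 368 (2016), 6643–6662; arXiv:1211.5885.

[LJ] Y. Le Jan, *Équilibre statistique pour les produits de difféomorphismes aléatoires indépendants*, Ann. Inst. H. Poincaré Probab. Statist. 23 (1987), 111–120.

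[RW] D. Ruelle and A. Wilkinson, *Absolutely singular dynamical foliations*, Comm. Math. Phys. 219 (2001), 481–487.

[S] S. J. Schreiber, *On growth rates of subadditive functions for semiflows*, J. Differential Equations 148 (1998), 334–350.

[SS] R. Sturman and J. Stark, *Semi-uniform ergodic theorems and applications to forced systems*, Nonlinearity 13 (2000), 113–143.

[U] K. Uda, *Existence of random invariant periodic curves via random semiuniform ergodic theorem*, arXiv:1504.08159.

[W] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Math. 79, Springer, 1982.
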